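\documentclass[american]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\p}{\partial}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\SS}{{\mathbb S}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cob}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{coru}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Circle actions and disconnected boundary]{Hamiltonian circle actions on manifolds with disconnected contact type boundary}
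\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marinković and Niederkrüger-Eid proved that a Hamiltonian $\SS^1$-manifold has at most two convex boundary components, and at most one in dimension~$4$. They asked if two components can occur in higher dimensions.

We construct examples in every even dimension $\ge 6$, and we show that no other non-trivial compact connected group can act on such a manifold. In dimension~$6$ we prove that the reduced spaces have to be Calabi-Yau up to resolution and blow-up. In particular, a prequantization bundle over a projective surface is one of two boundary components if and only if the surface is birational to a K3 or an abelian surface. We also give an example with isolated fixed points.
\end{abstract}

\maketitle
\tableofcontents

The boundary of a connected Stein domain of real dimension at least~$4$ is connected. For general symplectic manifolds with convex contact type boundary this is false, but counterexamples are not easy to find \cite{McD91a,Gei94,MNW13}.

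Marinković and Niederkrüger-Eid \cite{MN} studied this problem in the presence of a symmetry. They showed that a symplectic action of a compact group on such a manifold is Hamiltonian, and their structure theorem for circle actions \cite[Theorem~B]{MN} bounds the number of boundary components by two. They improved the bound to one in dimension~$4$ and for groups of rank at least~$2$ \cite[Theorems~C and~D]{MN}. They left open whether there is a Hamiltonian $\SS^1$-manifold of dimension $\ge 6$ with disconnected convex boundary. The later article \cite{Mar} deals with dimension~$4$, and as far as we know the annulus has remained the only example.

In this article we answer their question, and bring their connectedness theorems into optimal form.

\begin{maintheorem}\label{thm: groups}
Let $G$ be a non-trivial compact connected Lie group, and let $n\ge 1$. There is a connected compact symplectic $2n$-manifold with disconnected convex contact type boundary and an effective symplectic $G$-action if and only if $G\cong\SS^1$ and $n\ne 2$.

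For odd $n\ge 3$, the manifold and its two boundary components can be chosen simply connected.
\end{maintheorem}

The remaining results concern the contact manifolds and the fixed point sets that occur. They are arranged as follows.

In Section~\ref{sec: construction}, we build Hamiltonian $\SS^1$-manifolds from polygonal paths of symplectic forms. If the boundary is disconnected, the volume of the reduced spaces grows in both cylindrical ends, so it cannot be log-concave. The closest earlier constructions are therefore the non-log-concave examples of Karshon \cite{Kar96} and Lin \cite{Lin08}, which go back to McDuff's non-Hamiltonian action \cite{McD88}. As in McDuff's example, we change the Euler class by inserting fixed submanifolds. The new step is to use Donaldson divisors to make the reduced form exactly proportional to the curvature at both ends.

\begin{maintheorem}\label{thm: existence}
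Let $(S,\sigma_0)$ be a closed connected symplectic manifold of dimension at least~$4$ such that
\begin{itemize}
\item[(a)] $\sigma_0$ is the real part of a holomorphic symplectic form, or
\item[(b)] $S$ is a torus and $\sigma_0$ is translation invariant.
\end{itemize}
Let $(B,\sigma)$ be obtained from $(S,\sigma_0)$ by finitely many (possibly no) symplectic blow-ups of points. Suppose that $[\sigma]$ is integral, and let $V$ be a prequantization bundle of $(B,\sigma)$.

Then $V\sqcup V$ is the convex boundary of a connected compact semi-free Hamiltonian $\SS^1$-manifold. The circle rotates the fibers of the two copies in opposite directions.
\end{maintheorem}

In Section~\ref{sec: six}, we show that in dimension~$6$ the boundary is connected unless the geometry is very close to that of these examples. Nothing is assumed about stabilizers or fixed points.

\begin{maintheorem}\label{thm: obstruction}
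Let $W$ be a connected compact $6$-dimensional Hamiltonian $\SS^1$-manifold with disconnected convex contact type boundary, and let $V$ be a boundary component. Then the symplectic resolution of $V/\SS^1$ has $b^+>1$, and its minimal model has $c_1=0$. The same holds for every regular reduced space of the completion of $W$. In particular, $b_1(V)\in\{0,3,4\}$.
\end{maintheorem}

The resolution is described in Section~\ref{sec: resolution}. If the action on $V$ is free, it is $V/\SS^1$ itself. The condition on $b^+$ comes from Lin's log-concavity argument \cite{Lin08}, compare also \cite{CHS}. The condition on $c_1$ comes from a second concave function, defined by the canonical class of the minimal model. Over Kähler surfaces, the last two theorems lead to a complete answer.

\begin{coru}[Prequantizations of projective surfaces]
Let $V$ be a prequantization bundle of a closed connected Kähler surface $(B,\sigma)$. Then $V$, with its fiberwise action, is one of two convex boundary components of a connected compact Hamiltonian $\SS^1$-manifold if and only if $B$ is birational to a K3 surface or to an abelian surface.
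\end{coru}

The actions in Theorem~\ref{thm: existence} have fixed submanifolds of positive dimension. These can be avoided with the gluing technique for K3 surfaces due to Kotschick \cite{Kot06} and Tolman \cite{Tol17}, see also \cite{JT}.

\begin{maintheorem}\label{thm: isolated}
There is a connected compact $6$-dimensional Hamiltonian $\SS^1$-manifold with disconnected convex contact type boundary and exactly $36$ fixed points.
\end{maintheorem}

\section{Definitions and preliminary remarks}

All actions are effective, and $\SS^1=\RR/\ZZ$. The generator $X$ of a circle action and its Hamiltonian are related by $\iota_X\omega=-dH$. An action is \defin{semi-free} if it is free outside its fixed point set. We omit pull-backs by projections and blow-down maps from the notation, and we identify submanifolds with their Poincaré dual classes. We write $t_+=\max(t,0)$.

A connection form $\theta$ on a principal circle bundle over $B$ satisfies $\theta(X)=1$. We fix the sign of the \defin{Euler class} $e\in H^2(B;\ZZ)$ so that $d\theta$ represents $e$. The unit circle bundle of a line bundle $L$ then has Euler class $-c_1(L)$. If $d\theta=\sigma$ is symplectic, the total space with the contact form $\theta$ is a \defin{prequantization bundle} of $(B,\sigma)$.

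We use the following consequences of \cite[Theorems~A, B, E and Section~3.2]{MN}.

\begin{theorem}[Marinković--Niederkrüger-Eid]\label{thm: MN}
Let $W$ be a connected compact symplectic $\SS^1$-manifold with disconnected convex boundary, and let $\alpha$ be the contact form induced by an invariant Liouville field. Then the action is Hamiltonian, and no critical point of $H$ is a local extremum. The boundary has two components $V_\pm$, and $\pm\alpha(X)>0$ on $V_\pm$. The maps $\pi_1(V_\pm)\to\pi_1(W)$ are surjective. The level sets of $H$ on the completion $\widehat W$ are connected.
\end{theorem}

On the two ends of $\widehat W$, the Liouville form is $(H-c_\pm)\,\theta_\pm$, where $\theta_\pm=\alpha/\alpha(X)$ and $c_\pm$ are constants. Hence $H\colon\widehat W\to\RR$ is proper and surjective. For $\pm t\gg0$, the reduced space $W_t=H^{-1}(t)/\SS^1$ is
\begin{equation}\label{eq: ends}
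\bigl(V_\pm/\SS^1,\;(t-c_\pm)\,d\theta_\pm\bigr)\;.
\end{equation}

A \defin{$\tau$-divisor} is a closed submanifold of codimension~$2$ that is symplectic for the form $\tau$ and oriented by $\tau$.

\begin{theorem}[Donaldson \cite{Don96}]\label{thm: Donaldson}
Let $B$ be closed, and let $f\in H^2(B;\ZZ)$ be represented by a symplectic form compatible with an almost complex structure $J$. If $\tau$ is a symplectic form taming $J$, then $kf$ is the class of a $\tau$-divisor for every sufficiently large $k$.
\end{theorem}

Indeed, the tangent spaces of Donaldson's submanifolds lie within $O(k^{-1/2})$ of $J$-complex subspaces. The theorem applies in particular if $f$ is represented by a positive multiple of a form that is $C^0$-close to $\tau$.

\section{Hamiltonian $\SS^1$-manifolds with two convex boundary components}\label{sec: construction}

\subsection{Cobordisms between level sets}

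\begin{definition}
A \defin{level} is a triple $(B,\sigma,e)$, where $(B,\sigma)$ is a closed connected symplectic manifold and $e\in H^2(B;\ZZ)$. We write
\[
(B_0,\sigma_0,e_0)\cob(B_1,\sigma_1,e_1)
\]
if there is a connected compact semi-free Hamiltonian $\SS^1$-manifold whose boundary consists of the lowest and the highest level set of $H$, both regular, with reduced spaces $(B_0,\sigma_0)$, $(B_1,\sigma_1)$ and Euler classes $e_0$, $e_1$ respectively. We drop $B$ from the notation when it does not change.
\end{definition}

By the equivariant neighborhood theorem for hypersurfaces, a level determines a collar of its level set $P$. The symplectic form on this collar is $\sigma+d(t\theta)$ for any connection $\theta$ on $P$. We can thus glue along equal levels, and the relation $\cob$ is transitive.

The next two lemmas realize the Duistermaat--Heckman formula \cite{DH82} and the simplest wall crossing of Guillemin--Sternberg \cite{GS89}. We include proofs because we need to control the forms, and not only their classes.

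\begin{lemma}\label{lem: drift}
Let $\sigma_t$, $t\in[t_0,t_1]$, be a smooth path of symplectic forms such that every $\dot\sigma_t$ represents $e$. Then $(\sigma_{t_0},e)\cob(\sigma_{t_1},e)$.
\end{lemma}
\begin{proof}
On the bundle $P$ with Euler class $e$, choose a smooth family of connections with $d\theta_t=\dot\sigma_t$. The form $\sigma_t+dt\wedge\theta_t$ on $[t_0,t_1]\times P$ is closed and non-degenerate, and $H=t$.
\end{proof}

\begin{lemma}\label{lem: wall}
Let $(B,\sigma,e)$ be a level, let $\Sigma$ be a $\sigma$-divisor, and set $e'=e-[\Sigma]$. Given a $C^0$-neighborhood of $\sigma$, there are for all small $\delta>0$ symplectic forms $\sigma_\pm$ in this neighborhood such that
\[
[\sigma_-]=[\sigma]-\delta e\;,\qquad[\sigma_+]=[\sigma]+\delta e'\;,\qquad(\sigma_-,e)\cob(\sigma_+,e')\;.
\]
\end{lemma}
\begin{proof}
Choose Hermitian line bundles with $c_1(L_1)=-e'$ and $c_1(L_2)=e$, and unitary connections with angular forms $\theta_1,\theta_2$. Since $c_1(L_1\otimes L_2)=[\Sigma]$, this product has a section $s$ that vanishes transversely and exactly along $\Sigma$, and for which $\nabla s$ preserves the orientation of the symplectic normal planes.

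Put $\rho_j=\pi|z_j|^2$ for $(z_1,z_2)\in L_1\oplus L_2$, and consider
\[
\omega=\sigma+d(\rho_1\theta_1+\rho_2\theta_2)\;.
\]
The horizontal and vertical spaces are $\omega$-orthogonal. The form is standard on the fibers, and it equals $\sigma+\rho_1\,d\theta_1+\rho_2\,d\theta_2$ on the horizontal spaces. It is therefore symplectic on $\{\rho_1+\rho_2\le3\delta\}$ for small $\delta$. Let the circle act with weights $(1,-1)$, so that $H=\rho_1-\rho_2$. For small $\epsilon>0$, the invariant set
\[
M=\bigl\{z_1\otimes z_2=\epsilon s,\ |H|\le\delta\bigr\}
\]
lies in this region.

To see that $M$ is a symplectic submanifold, it suffices to check that the real and imaginary parts of $F=z_1z_2-\epsilon s$, written in a unitary trivialization, have non-zero Poisson bracket along $M$. There, the vertical part of $dF$ is $z_2\,dz_1+z_1\,dz_2$, and the horizontal part is $-\epsilon\nabla s$. Thus
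\[
\{\operatorname{Re}F,\operatorname{Im}F\}=|z_1|^2+|z_2|^2+\epsilon^2b\;,
\]
where $b$ is the pairing of $\operatorname{Re}\nabla s$ and $\operatorname{Im}\nabla s$ with respect to the horizontal form. The function $b$ is bounded, and for small $\delta$ it is positive over a fixed neighborhood of $\Sigma$. Outside this neighborhood, $|z_1|^2+|z_2|^2\ge2\epsilon|s|$ dominates $\epsilon^2|b|$ once $\epsilon$ is small. The bracket is hence positive.

The fibers of $M\to B$ are connected, and the action is semi-free with fixed point set $\Sigma$. The map $z_1/|z_1|$ identifies the level set $\{H=\delta\}$ of $M$ with the unit circle bundle of $L_1$, which has Euler class $e'$. On this level set, $(\rho_1\theta_1+\rho_2\theta_2)/\delta$ is a connection form that converges smoothly to $\theta_1$ as $\epsilon\to0$. The reduced form $\sigma_+$ therefore has class $[\sigma]+\delta e'$, and it converges to $\sigma+\delta\,d\theta_1$. The level set $\{H=-\delta\}$ is the unit circle bundle of $L_2$ with the inverse action, and it is treated in the same way.
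\end{proof}

\begin{proposition}\label{prop: polygon}
Let $t_0<\dots<t_{r+1}$, and let $\sigma_t$ be a continuous path of symplectic forms that is affine on each $[t_j,t_{j+1}]$, with derivative representing $e_j\in H^2(B;\ZZ)$. Suppose that $e_{j-1}-e_j$ is the class of a $\sigma_{t_j}$-divisor for $j=1,\dots,r$. Then $(\sigma_{t_0},e_0)\cob(\sigma_{t_{r+1}},e_r)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem: wall} at every corner with the same small $\delta$. Join the upper form obtained at $t_j$ to the lower form obtained at $t_{j+1}$ by a segment. It is $C^0$-close to the original segment, so it consists of symplectic forms. The classes of its end points differ by $(t_{j+1}-t_j-2\delta)\,e_j$, so Lemma~\ref{lem: drift} applies. The first and the last segment are treated likewise.
\end{proof}

\subsection{Producing a convex end}

We call a level $(B,\sigma,e)$ \defin{polarized} if $\sigma$ represents $e$. The following lemma lets us reach the ray through $\sigma$ exactly, starting from a path that is only parallel to it.

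\begin{lemma}\label{lem: straighten}
Let $(B,\sigma,e)$ be polarized, and let $k\ge1$. There is an $N_0$ with the following property. If $N\ge N_0$, and if $\tau+t\sigma$ is symplectic for all $t\ge0$, then $(\tau,Ne)\cob(c\sigma,ke)$ for some $c>0$.
\end{lemma}
\begin{proof}
Choose integral classes $\beta_1,\dots,\beta_q$ spanning $H^2(B;\RR)$. By Theorem~\ref{thm: Donaldson}, there are $L,\ell\ge1$ such that the $2q$ classes $\ell\,(Le\pm\beta_i)$ are represented by $\sigma$-divisors. The same is true for $(N-k-4q\ell L)\,e$ if $N$ is large. List the former classes twice and the latter class once. This gives classes $f_1,\dots,f_r$ of $\sigma$-divisors $\Sigma_1,\dots,\Sigma_r$ that span $H^2(B;\RR)$ and satisfy $\sum f_j=(N-k)\,e$.

Choose real numbers with $\sum s_jf_j=-[\tau]$. We can make them pairwise distinct, because the two coefficients of a repeated class may be moved in opposite directions. Next choose closed forms $F_j$ representing $f_j$ such that
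\[
\sum F_j=(N-k)\,\sigma\qquad\text{and}\qquad\sum s_jF_j=-\tau\;.
\]
Both equations hold in cohomology. Since $s_1\ne s_2$, they can be achieved by adding exact forms to $F_1$ and $F_2$.

For large $T$, consider on $[0,T+\max s_j+1]$ the path
\[
\sigma_t=\tau+tN\sigma-\sum_j(t-T-s_j)_+\,F_j\;.
\]
Before the first corner it equals $\tau+tN\sigma$, and after the last corner it equals $\bigl(tk+T(N-k)\bigr)\,\sigma$. In between, $\sigma_t-TN\sigma$ is bounded independently of $T$. For large $T$, all $\sigma_t$ are thus symplectic, and $\Sigma_j$ is a divisor for the form at the corner $T+s_j$. We conclude with Proposition~\ref{prop: polygon}.
\end{proof}

\begin{definition}
A polarized level $(B,\sigma,e)$ is \defin{accessible} if for every $k\ge1$ there are a level $(B',\tau,0)$ and a number $c>0$ such that $(B',\tau,0)\cob(B,c\sigma,ke)$.
\end{definition}

\begin{lemma}\label{lem: double}
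Let $V$ be the prequantization bundle defined by an accessible level. Then the conclusion of Theorem~\ref{thm: existence} holds for $V$.
\end{lemma}
\begin{proof}
Take the cobordism for $k=1$, and attach $\bigl([c,c+1]\times V,\,d(t\theta)\bigr)$ on top, where $d\theta=\sigma$. The Liouville field $t\,\p_t$ makes the upper boundary convex. Now take a second copy of this symplectic manifold with the inverse action. Its Hamiltonian is $-H$, and its \emph{highest} level is $(B',\tau,0)$. Glue the two copies along this level.
\end{proof}

\begin{proposition}\label{prop: criterion}
Let $(B,\sigma,e)$ be polarized. Suppose that there is a form $\tau$ such that $\tau+t\sigma$ is symplectic for all $t\ge0$, and such that a positive multiple of $-e$ is a sum of classes of $\tau$-divisors. Then $(B,\sigma,e)$ is accessible.
\end{proposition}
\begin{proof}
Repeating the divisors, we can write $-Ne=[\Sigma_1]+\dots+[\Sigma_r]$ with $N$ as large as we wish. Choose closed forms $F_j$ representing $[\Sigma_j]$. For small $\epsilon$, Proposition~\ref{prop: polygon} applies to the path $\tau-\sum(t-j\epsilon)_+F_j$ on $[0,(r+1)\epsilon]$. It gives $(\tau,0)\cob(\tau',Ne)$ with $\tau'$ close to $\tau$. The segment from $\tau'$ to $\sigma$ still consists of symplectic forms, so we can continue with Lemma~\ref{lem: straighten}.
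\end{proof}

\subsection{Holomorphic symplectic manifolds, tori and blow-ups}

\begin{proposition}\label{prop: examples}
A polarized level $(S,\sigma,e)$ that satisfies (a) or (b) of Theorem~\ref{thm: existence} is accessible.
\end{proposition}
\begin{proof}
We verify the hypotheses of Proposition~\ref{prop: criterion}.

\textbf{(a)} Let $\sigma+i\sigma'$ be holomorphic symplectic, and set $\tau=\sigma'-\sigma$. Each $\tau+t\sigma$ is the real part of a non-zero multiple of $\sigma+i\sigma'$, so it is symplectic. Reduce the structure group from the complex to the compact symplectic group. This gives a metric $g$ and anticommuting orthogonal almost complex structures $J,J'$ with $\sigma=g(J\cdot,\cdot)$ and $\sigma'=g(J'\cdot,\cdot)$. The structure $-J$ is compatible with $-\sigma$. It is tamed by $\tau$, because $\sigma'(v,Jv)=0$. By Theorem~\ref{thm: Donaldson}, a positive multiple of $-e$ is the class of a $\tau$-divisor.

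\textbf{(b)} Write $\sigma=\sum_{i=1}^m p_i\wedge q_i$ with rational constant $1$-forms, and set
\[
\eta=p_1\wedge q_1+p_2\wedge q_2\;,\qquad\eta'=p_1\wedge p_2-q_1\wedge q_2\;,\qquad\tau=\eta'-\eta+m\,(\sigma-\eta)\;.
\]
Since $\eta'^2=\eta^2$ and $\eta\wedge\eta'=0$, we have
\[
(\tau+t\sigma)^m=\bigl((t-1)^2+1\bigr)\,(t+m)^{m-2}\,\sigma^m\;.
\]
The coefficient is positive for $t\ge0$, and its logarithmic derivative at $t=0$ is $-2/m$. Hence $-\sigma$ lies in the open half-space $\{\Lambda>0\}$ of constant $2$-forms, where $\Lambda(F)=F\wedge\tau^{m-1}/\tau^m$.

If $\alpha,\beta$ are rational $1$-forms with $\Lambda(\alpha\wedge\beta)>0$, then $\ker\alpha\cap\ker\beta$ is tangent to a subtorus. This subtorus is a $\tau$-divisor whose class is a positive multiple of $\alpha\wedge\beta$. Let $\mathcal C$ be the convex cone generated by these classes. Its closure contains $\pm\alpha\wedge\beta$ for all real $1$-forms with $\Lambda(\alpha\wedge\beta)=0$. These products span $\ker\Lambda$: in a Darboux basis $x_i,y_i$ for $\tau$, they include $x_i\wedge x_j$, $y_i\wedge y_j$, $x_i\wedge y_j$ and $(x_i+x_j)\wedge(y_i-y_j)$ for $i\ne j$.

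Thus $\overline{\mathcal C}=\{\Lambda\ge0\}$, and by convexity $\mathcal C$ contains $-\sigma$. Since $-\sigma$ is rational, it is a positive rational combination of classes of $\tau$-divisors.
\end{proof}

\begin{lemma}\label{lem: blow-up}
Let $(S,\sigma_0,e_0)$ be accessible, with $\dim S=2m\ge4$. Let $B$ be its blow-up at a point, with exceptional class $E$. Let $a$ be an integer and $0<\lambda_0<a$. Suppose that $\sigma_\lambda$, $\lambda\in[\lambda_0,a]$, is a smooth path of symplectic forms on $B$ in the classes $[\sigma_0]-\lambda E$, and that $\sigma_{\lambda_0}$ is the symplectic blow-up of $\sigma_0$ along a ball of capacity $\lambda_0$. Then $(B,\sigma_a,e)$ is accessible for $e=e_0-aE$.
\end{lemma}
\begin{proof}
Fix $k$, and choose $N$ as in Lemma~\ref{lem: straighten} for $(B,\sigma_a,e)$. Let $P\to S$ have Euler class $Ne_0$ and a connection with $d\theta=N\sigma_0$. Consider $\bigl([\tfrac12,\infty)\times P,\,d(t\theta)\bigr)$. After rescaling the cobordism given by the hypothesis, its lowest level is reached from a level with Euler class $0$.

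Over a slightly enlarged ball, this manifold is toric with moment map $(t,\mu_1,\dots,\mu_m)$, where $\mu_i=tN\pi|z_i|^2$. Choose $1=t_1<\dots<t_{Na}$, and set
\[
g(t)=\sum_j(t-t_j)_+\;,\qquad\lambda(t)=\frac{g(t)}{tN}\;.
\]
On $[1,\infty)$, the function $\lambda$ increases from $0$ towards $a$. If all $t_j$ are close to $1$, it takes the value $\lambda_0$ at some $t^*>t_{Na}$. Restrict to $t\le t^*$, and perform the symplectic cut \cite{Ler95,LMTW98} that removes $\{\mu_1+\dots+\mu_m<g(t)\}$.

The new facets have conormals $(-j,1,\dots,1)$ for $j=1,\dots,Na$. At the vertex over $t_1$, the first of them meets the $m$ facets $\{\mu_i=0\}$. At each other vertex, two consecutive ones meet $m-1$ of the facets $\{\mu_i=0\}$. In both cases the conormals form a basis of $\ZZ^{m+1}$, so the cut is smooth. The conormals of a face on which $t$ is not constant form, together with $(1,0,\dots,0)$, part of a basis. The action is therefore semi-free.

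The reduced class at height $t>1$ is $tN[\sigma_0]-g(t)E$. The Euler class at $t^*$ represents the derivative of this expression, and it agrees with $Ne_0$ outside the ball. The highest level is thus $(B,t^*N\sigma_{\lambda_0},Ne)$. Continue by Lemma~\ref{lem: drift} along the path $tN\sigma_{\lambda(t)}$ until the segment from $\sigma_{\lambda(t)}$ to $\sigma_a$ is symplectic, and then apply Lemma~\ref{lem: straighten}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: existence}]
If a polarized level is a symplectic blow-up, then its Euler class is $e_0-aE$, where $a$ is the capacity of the ball and $e_0$ polarizes the blow-down. Shrinking the ball gives a path as in Lemma~\ref{lem: blow-up}. By Proposition~\ref{prop: examples} and induction on the number of blow-ups, the level defined by $V$ is accessible. Now apply Lemma~\ref{lem: double}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: groups}]
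Suppose that the boundary is disconnected. By \cite[Theorems~A, C and~D]{MN}, we have $n\ne2$, and $G$ has rank~$1$. It remains to exclude $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$. In these groups, there is an element $g$ whose adjoint action sends the generator $X$ of a maximal torus to $-X$. For a $G$-invariant contact form $\alpha$, the function $\alpha(X)$ then changes sign under $g$. But $G$ is connected, so $g$ preserves each boundary component. This contradicts Theorem~\ref{thm: MN}.

Conversely, the annulus is an example for $n=1$. For $n\ge3$, apply Theorem~\ref{thm: existence} to $\TT^{2n-2}$.

For odd $n\ge3$, take instead a product of projective K3 surfaces, with a Ricci-flat Kähler form in a primitive integral class. After a hyperkähler rotation, this form satisfies (a). The prequantization bundle is simply connected, and by Theorem~\ref{thm: MN} so is $W$.
\end{proof}

\section{Hamiltonian $\SS^1$-manifolds in dimension~$6$}\label{sec: six}

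Let $(Y,\sigma)$ be a closed connected symplectic $4$-manifold with $b^+>1$. We denote by $\kappa(Y)\in H^2(Y)$ the pull-back of the canonical class of its minimal model. This class is invariant under deformation, and it pulls back under blow-ups. The following consequence of the work of Taubes and McDuff is proved in Appendix~\ref{app: nef}.

\begin{lemma}\label{lem: nef}
We have $\kappa(Y)\cdot[\sigma]\ge0$, with equality only if $\kappa(Y)=0$. Furthermore, $\kappa(Y)\cdot C\ge0$ for every closed embedded symplectic surface $C$.
\end{lemma}

The idea for Theorem~\ref{thm: obstruction} is that the pairing of $\kappa$ with the reduced form is a non-negative concave function on $\RR$. To make sense of this, we have to resolve all reduced spaces near a critical value at once. For resolutions of a single orbifold by cutting, see \cite{NP09,Che18}.

\subsection{Resolving the reduced spaces}\label{sec: resolution}

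Let $W$ be as in Theorem~\ref{thm: obstruction}. We call a connected component of the fixed point set of a non-trivial closed subgroup of $\SS^1$ a \defin{special submanifold} of $\widehat W$. There are finitely many of them, and they are symplectic. Since $H$ has no local extrema, the fixed components of $\SS^1$ are points or surfaces, with weights of both signs.

\begin{lemma}\label{lem: tori}
Every special submanifold $Z$, of codimension $2k$, has a neighborhood with a Hamiltonian action of a $k$-torus $T_Z$ that fixes $Z$ and commutes with $\SS^1$. If $Z'\subset Z$, then $T_Z$ acts near $Z'$ as a subtorus of $T_{Z'}$. Far out in the cylindrical ends, these actions commute with the Liouville flow.
\end{lemma}

The proof is in Appendix~\ref{app: tori}. We fix these actions once and for all. Together with $\SS^1$, the torus $T_Z$ generates a $2$-torus if $Z$ is a fixed surface or has dimension~$4$. In the other cases it generates a $3$-torus.

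Fix any $t_0\in\RR$. The points with non-trivial stabilizer project in $W_{t_0}$ to a finite union of
\begin{itemize}
\item \defin{vertices}: the isolated fixed points, and the non-trivial orbits lying on special surfaces;
\item \defin{curves}: the fixed surfaces, and the images of the $3$-dimensional components of $Z\cap H^{-1}(t_0)$ for special $Z$ of dimension~$4$.
\end{itemize}
Two curves meet only in vertices. We now choose finitely many local Hamiltonians $\mu_i$ of circle actions, each with a function $m_i(t)$ that records its minimum at height $t$.

\smallskip

\textbf{Curves.} In the $2$-torus acting near a curve, choose a circle complementary to $\SS^1$. Normalize the sign and the constant of its Hamiltonian $\mu$ so that, on $W_{t_0}$, it vanishes along the curve and is positive nearby.

If the curve comes from a $4$-dimensional $Z$, then $\mu=\rho+m(H)$. Here $\rho\ge0$ is a multiple of the Hamiltonian of $T_Z$ vanishing on $Z$, and $m$ is affine. If the curve is a fixed surface, then $\mu$ and $H-t_0$ are linear functions on the quadrant that is the moment image of a normal space. In this case, let $m(t)$ be the minimum of $\mu$ on the slice $\{H=t\}$ of the quadrant.

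\smallskip

\textbf{Vertices.} Near a vertex, the $3$-torus action is modeled on $\CC^3$ or on $\CC^2\times T^*\SS^1$. The function $H-t_0$ is linear on the moment cone $Q$ of the model. The slice $Q(t)=Q\cap\{H=t\}$ is for $t=t_0$ a sector of angle less than $\pi$. For $t\ne t_0$ it may have a third, compact edge. The curves through the vertex correspond to sides of the sector. Over a side that belongs to no curve, $\SS^1$ acts freely.

In the lattice of $\TT^3/\SS^1$, let $u_0$ and $u_r$ be the primitive inward conormals of the two sides. Subdivide the angle between them by vectors $u_1,\dots,u_{r-1}$, with $r\ge2$, such that any two consecutive vectors form a basis. We require that the conormal of the third edge is among them. For $0<i<r$, lift $u_i$ to the lattice of $\TT^3$. Let $\mu_i$ be the corresponding linear function on $Q$, and let $m_i(t)$ be its minimum on $Q(t)$.

\smallskip

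From now on, the index $i$ runs through all functions chosen for curves and vertices. Every $m_i$ is \emph{convex}, since it is affine or the minimum of a linear function over the slices of a convex cone. It is affine on both sides of $t_0$, and $m_i(t_0)=0$.

Choose small $\epsilon_i>0$, first for the vertices and then much smaller ones for the curves. We require that in each sector $Q(t_0)$, the inequalities $\mu_i\ge\epsilon_i$ define a polygon with an edge for each of $u_0,\dots,u_r$. Let $I$ be a small interval around $t_0$. Then the same holds in $Q(t)$ for $t\in I$, and $m_i(t)<\epsilon_i$. Because $H$ is proper, we may also assume that the open sets $\{\mu_i<\epsilon_i\}$ contain all points of $H^{-1}(I)$ with non-trivial stabilizer.

Remove these sets from $H^{-1}(I)$ by symplectic cuts. At each point of the new boundary, at most two circles are collapsed, and their product with $\SS^1$ acts freely. In the toric charts, this follows from the choice of the $u_i$. Elsewhere it holds because the $2$-torus acts freely on $\{\mu_i=\epsilon_i\}$.

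We obtain a smooth manifold with a \emph{free} Hamiltonian circle action. Its reduced spaces form a smooth family $(Y,\sigma_t)$, $t\in I$, of closed connected symplectic $4$-manifolds, and $[\sigma_t]$ is affine in $t$ by \cite{DH82}. The cuts produce embedded symplectic surfaces $C_i\subset Y$. For a regular value $t$, we call $(Y,\sigma_t)$ a \defin{symplectic resolution} of $W_t$. Set
\begin{equation}\label{eq: x}
x(t)=[\sigma_t]+\sum_i\bigl(\epsilon_i-m_i(t)\bigr)\,[C_i]\;.
\end{equation}

\begin{lemma}\label{lem: independent}
Let $t\in I$ be a regular value, and let $\omega_t$ be the reduced form on $W_t$. Then $x(t)\cdot C_i\ge0$, and
\[
x(t)^2=\int_{W_t}\omega_t^2\ge[\sigma_t]^2\;.
\]
The number $b^+(Y)$ depends only on $t$, and not on $t_0$ or on the cuts. If $b^+(Y)>1$, the same is true for $\kappa(Y)\cdot x(t)$.
\end{lemma}
\begin{proof}
Call $d_i=\epsilon_i-m_i(t)$ the depth of a cut of $W_t$, and replace all depths by $sd_i$ for $s\in(0,1]$. A polygon $\Delta\subset Q(t)$ is then replaced by the Minkowski combination $(1-s)\,Q(t)+s\Delta$. This has the same conormals as $\Delta$, since these include the conormals of $Q(t)$. We thus obtain a deformation of $(Y,\sigma_t)$ during which the $C_i$ stay symplectic.

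By \cite{DH82}, decreasing a depth by $d$ adds $d\,[C_i]$ to the symplectic class. Hence $x(t)$ is the limit of the symplectic classes for $s\to0$. As the removed volume decreases to $0$, the first assertions follow.

For small $s$, compare this resolution with one obtained from $t_0=t$. Both use the same local torus actions, and they can differ only in the following ways.
\begin{itemize}
\item The depths are different, or there is an additional cut along a surface with trivial generic stabilizer. (This is a third edge, or the surface near a fixed surface with a weight $\pm1$.) A cut of depth $0$ along such a surface does nothing, and the admissible small depths form a convex set. These changes are thus deformations, and they preserve $x(t)$.
\item The subdivisions at a toric point of $W_t$, possibly a smooth one, are different. Two unimodular subdivisions of an angle have a common refinement, which is obtained from either one by repeatedly inserting the sum of two consecutive vectors \cite[Chapter~2]{Ful93}. Each insertion is a symplectic blow-up of a point, under which the limit class $x(t)$ pulls back.
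\end{itemize}
Neither change affects $b^+(Y)$ or $\kappa(Y)\cdot x(t)$.
\end{proof}

\subsection{The reduced spaces are Calabi-Yau up to blow-up}

\begin{proof}[Proof of Theorem~\ref{thm: obstruction}]
The intervals $I$ cover $\RR$, so by Lemma~\ref{lem: independent} all resolutions have the same $b^+$.

Suppose that $b^+=1$. Here we follow the argument of \cite{Lin08}. By Lemma~\ref{lem: independent}, the functions $q(t)=x(t)^2$ fit together to a positive continuous function on $\RR$. Where $x$ is affine, the reverse Cauchy--Schwarz inequality gives
\[
\bigl(\sqrt q\,\bigr)''=q^{-3/2}\,\bigl(x^2\,\dot x^2-(x\cdot\dot x)^2\bigr)\le0\;.
\]
If $\dot m_i$ jumps at $t_0$ by $\nu_i\ge0$, then $\dot q$ jumps by $-2\sum\nu_i\,x(t_0)\cdot C_i\le0$. Thus $\sqrt q$ is positive and concave on $\RR$, and hence constant. This contradicts \eqref{eq: ends}.

We have shown that $b^+>1$. By Lemma~\ref{lem: independent}, the functions
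\[
f(t)=\kappa(Y)\cdot x(t)=\kappa(Y)\cdot[\sigma_t]+\sum_i\bigl(\epsilon_i-m_i(t)\bigr)\,\kappa(Y)\cdot C_i
\]
also fit together to a continuous function on $\RR$. The first term is affine, and each $m_i$ is convex. Lemma~\ref{lem: nef} therefore shows that $f$ is concave, and that
\[
f(t)\ge\kappa(Y)\cdot[\sigma_t]\ge0\;.
\]
Hence $f$ is constant.

Far out in the upper end, the Liouville flow identifies the reduced spaces together with their local torus actions, and it rescales the forms as in \eqref{eq: ends}. There, $f$ is thus proportional to $t-c_+$. It follows that $f$ vanishes identically, and by Lemma~\ref{lem: nef} we obtain $\kappa(Y)=0$ for every resolution. By \eqref{eq: ends}, this includes the resolutions of $V_\pm/\SS^1$.

Finally, the Euler class of $V\to V/\SS^1$ is not torsion, so the Gysin sequence gives $b_1(V)=b_1(V/\SS^1)$. The space $V/\SS^1$ is obtained from $Y$ by collapsing chains of spheres, so this number is $b_1(Y)$. A closed symplectic $4$-manifold with $c_1=0$ and $b^+>1$ has $b_1\in\{0,3,4\}$ by \cite{Bau08,Li06}.
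\end{proof}

\begin{proof}[Proof of the corollary on projective surfaces]
Suppose that $V$ occurs. Then $b^+(B)>1$ and $\kappa(B)=0$ by Theorem~\ref{thm: obstruction}. The complex minimal model of $B$ is symplectically minimal (see Appendix~\ref{app: nef}), so it has $c_1=0$ and $p_g>0$. It is thus a K3 surface or an abelian surface \cite{BHPV04}.

For the converse, we show by induction on $b_2$ that every polarized level $(B,\sigma,e)$ with $\sigma$ Kähler is accessible. Lemma~\ref{lem: double} then completes the proof. If $B$ is minimal, then $\sigma$ is isotopic to a Ricci-flat Kähler form by the theorems of Yau and Moser. Proposition~\ref{prop: examples} applies after a hyperkähler rotation.

Otherwise, contract an exceptional curve to a point of a surface $S$, and write $e=e_0-aE$. The class $e_0$ is ample by the Nakai--Moishezon criterion. Represent it by a Kähler form $\sigma_0$ that is flat near the point. A small symplectic blow-up of $\sigma_0$ can be identified with a Kähler form on $B$ \cite{MP94}. Join this form to $\sigma$ by a segment, and apply Lemma~\ref{lem: blow-up}.
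\end{proof}

\subsection{An example with isolated fixed points}

We first recall how to end a family of orbits with stabilizer $\ZZ_2$ in a fixed point, compare \cite{Tol17,TW}. Suppose that the reduced spaces of a locally free action have a singular point modeled on $\CC^2/\pm1$, and choose a smooth family of Darboux charts around it. Over these charts the symplectic form is $\omega_{\mathrm{std}}+dt\wedge\theta_t$, where the connections $\theta_t$ are flat. After a gauge transformation, the manifold is locally
\[
(\CC^2\times\SS^1\times\RR)/\ZZ_2\;,\qquad(z,\varphi,t)\sim(-z,\varphi+\tfrac12,t)\;,\qquad\omega=\omega_{\mathrm{std}}+dt\wedge d\varphi\;.
\]
The function $\frac12\bigl(\pi|z|^2\mp(t-t_0)\bigr)$ generates a free circle action. Cutting away the set where it is negative gives a smooth manifold with exactly one fixed point. For small $\pm(t-t_0)>0$, the singular point of the reduced space is replaced by a sphere of square $-2$ and area $|t-t_0|$. We call this an \defin{upward} or \defin{downward cut} at $t_0$.

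If the reduced form is Kähler and the chart is holomorphic, the new reduced space is symplectomorphic to the minimal resolution with a Kähler form. This is the same $\mathrm U(2)$-invariant computation as for an ordinary blow-up \cite{MP94}.

We will glue with the following consequence of the Torelli theorem.

\begin{theorem}[{\cite[Proposition~2.1]{Tol17}}]\label{thm: Tolman}
Let $\sigma_0,\sigma_1$ be Kähler forms for two K3 structures on the same manifold. Let $\phi$ be an isometry of the integral second cohomology that sends $[\sigma_1]$ to $[\sigma_0]$ and preserves the orientation of positive $3$-planes. Then $\phi$ is induced by a symplectomorphism.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: isolated}]
Let $\epsilon>0$ be small.

\smallskip

\textbf{The middle piece.} The lattice $H^2(\TT^4;\ZZ)$ is a sum of three hyperbolic planes with bases $u_i,v_i$. The classes $a=u_1+v_1$ and $b=3v_1+u_2+3v_2$ satisfy
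\[
a^2=2\;,\qquad a\cdot b=3\;,\qquad b^2=6\;.
\]
View them as constant forms. Every $a+tb$ has positive square, and is thus Kähler for some constant complex structure.

Let $\iota=-\mathrm{id}$, let $L$ be a line bundle with $c_1(L)=-b$, and let $P$ be the unit circle bundle of $L\otimes\iota^*L$. Exchanging the factors and multiplying by $-1$ lifts $\iota$ to a free involution of $P$. Choose an invariant connection with $d\theta=2b$. The form $2a+d(t\theta)$ makes $\RR\times P/\ZZ_2$ a Hamiltonian $\SS^1$-manifold with reduced spaces $\TT^4/\pm1$. At each of the $16$ singular points, make an upward cut at $0$ and a downward cut at $-1$, using linear charts. Keep the part $-1-\epsilon\le t\le\epsilon$. It has $32$ fixed points.

The highest reduced space is a Kähler K3 surface with exceptional spheres $E_1,\dots,E_{16}$. Let $y$ and $w$ be the push-forwards of $a$ and $b$ to this surface. They are integral, they are orthogonal to the $E_j$, and their intersection numbers are twice those of $a$ and $b$. The reduced class at small $t>0$ is $y+tv$, where $v=w-\frac12\sum E_j$ is the Euler class. We find
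\begin{equation}\label{eq: Gram}
y^2=4\;,\qquad y\cdot v=6\;,\qquad v^2=12-8=4\;.
\end{equation}
The pair $(a-b,-b)$ has the same intersection numbers as $(a,b)$. After inverting the action, the lowest level therefore has the same description.

\smallskip

\textbf{The end piece.} Take a smooth quartic surface with two disjoint lines $\ell_1,\ell_2$, for example the Fermat quartic. Let $h$ be the hyperplane class, and let $D=\ell_1+\ell_2$. Contracting the lines gives an orbifold $R$ with two singular points. The nef class $h+\frac12D$ has square $5$ and vanishes on no curve other than $\ell_1,\ell_2$, so it is ample on $R$. Represent it by an orbifold Kähler form $\sigma$ that is flat near the singular points.

Since $h\cdot\ell_i=1$, the circle bundle with Euler class $h$ is non-trivial on the two links. It therefore extends to a Seifert fibration $V\to R$ with smooth total space. Its real Euler class is $[\sigma]$, so there is a connection with $d\theta=\sigma$. In $\bigl([2-\epsilon,3]\times V,\,d(t\theta)\bigr)$, make downward cuts at $2$ at both singular points. The result has two fixed points and convex upper boundary.

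For $t<2$, the reduced space is the quartic with a Kähler form in the class
\[
t\,\bigl(h+\tfrac12D\bigr)-\tfrac12\,(2-t)\,D=h+(t-1)\,e\;,\qquad\text{where } e=h+D\;.
\]
The class $h+\epsilon e=(1-\epsilon)\,h+\epsilon\,(2h+D)$ is Kähler as well. Using Lemma~\ref{lem: drift} for a segment of Kähler forms, we extend the piece downwards until its lowest level has class $h+\epsilon e$ and Euler class $e$. Note that $h^2=4$, $h\cdot e=6$ and $e^2=4$, as in \eqref{eq: Gram}.

\smallskip

\textbf{Gluing.} The lattice \eqref{eq: Gram} has determinant $-20$, so a proper integral overlattice would have index~$2$. But $y/2$, $v/2$ and $(y+v)/2$ have the odd squares $1$, $1$ and $5$. As the K3 lattice is even, both $(y,v)$ and $(h,e)$ span primitive sublattices.

A primitive embedding of an even lattice of rank~$2$ into the K3 lattice is unique up to isometry, and its orthogonal complement contains a hyperbolic plane \cite[Theorem~I.2.9]{BHPV04}. There is thus an isometry sending $(y,v)$ to $(h,e)$. Composing if necessary with $-\mathrm{id}$ on the hyperbolic plane, we can assume that it preserves the orientation of positive $3$-planes.

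By Theorem~\ref{thm: Tolman}, the highest level of the middle piece is isomorphic to the lowest level of the end piece. Glue one end piece on top, and a second one with the inverse action at the bottom. The result has two convex boundary components and $2+32+2$ fixed points.
\end{proof}

\section{Outlook and open questions}

For prequantization bundles over symplectic $4$-manifolds that are not Kähler, our classification is not complete. Theorem~\ref{thm: obstruction} requires that the minimal model has $c_1=0$ and $b^+>1$. Theorem~\ref{thm: existence} asks that its form is the real part of a holomorphic symplectic form. We do not know if the first condition implies the second.

\begin{question}
Is every polarized $4$-dimensional level with $c_1=0$ and $b^+>1$ accessible?
\end{question}

The proof of Theorem~\ref{thm: obstruction} depends on Seiberg--Witten theory, and we have not tried to minimize the number in Theorem~\ref{thm: isolated}.

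\begin{question}
Which contact manifolds are components of a disconnected boundary in dimension $\ge8$? Can the fixed points be isolated in these dimensions, and what is their minimal number in dimension~$6$?
\end{question}

\appendix

\section{The canonical class of the minimal model}\label{app: nef}

Let $(Y,\sigma)$ have $b^+>1$ and canonical class $K$, and let $J$ be any compatible almost complex structure. We use two known results.
\begin{itemize}
\item The class $K$ is a possibly empty sum of classes of $J$-holomorphic curves (\cite{Tau96} and Gromov compactness).
\item The set of classes of exceptional spheres is invariant under deformation, and each of these classes is represented by a union of $J$-holomorphic spheres. The classes are finite in number, they have pairwise disjoint representatives, and blowing these down gives the minimal model \cite{McD90,McD92}.
\end{itemize}
Thus $\kappa(Y)=K-\sum E$, where the sum runs over the exceptional classes. This gives the invariance properties stated in Section~\ref{sec: six}.

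Let $A$ be a simple irreducible $J$-holomorphic curve with $K\cdot A<0$. By positivity of intersections, $A$ is a component of the curve representing $K$, and $A^2<0$. The adjunction inequality then forces $A$ to be an embedded exceptional sphere. Since $K\cdot E=-1$, some component of a representative of an exceptional class is such a curve. Hence a non-minimal $Y$ contains a $J$-holomorphic exceptional sphere.

\begin{proof}[Proof of Lemma~\ref{lem: nef}]
The number $\kappa(Y)\cdot[\sigma]$ is the area of the canonical class of the minimal model, so the first claim follows from Taubes' theorem.

For the second claim, we use induction on the number of exceptional classes. We may assume that $C$ is connected, and we choose $J$ so that $C$ is holomorphic. If $Y$ is minimal, then $K\cdot C\ge0$ by the observation above. Otherwise, let $E$ be a $J$-holomorphic exceptional sphere. If $C=E$, then $\kappa(Y)\cdot C=0$.

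If $C\ne E$, we can isotope $C$ through symplectic surfaces until it meets $E$ transversely and positively \cite{McD91b}, and then until it meets a standard neighborhood of $E$ in fibers, see \cite[Lemma~2.3]{Gom95}. Blow down $E$ to obtain $Y'$. The surface $C$ becomes a symplectic surface that is embedded, except that finitely many complex lines pass through the center of the ball. Smoothing this singularity gives an embedded symplectic surface $C'$ in the image of the class of $C$. Hence $\kappa(Y)\cdot C=\kappa(Y')\cdot C'\ge0$.
\end{proof}

\section{Proof of Lemma~\ref{lem: tori}}\label{app: tori}

We use induction on $\dim Z$. For an isolated fixed point, take the standard torus in an equivariant Darboux chart.

In general, let $A$ be the union of the special submanifolds $Z'\subsetneq Z$. The subgroup defining $Z$ commutes with $T_{Z'}$, so it acts diagonally on the normal spaces of $Z'$. Near $Z'$, the submanifold $Z$ is therefore the fixed point set of a coordinate subtorus of $T_{Z'}$. This defines $T_Z$ near $A$. The definitions agree on overlaps by the induction hypothesis.

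Choose an $\SS^1$-invariant compatible almost complex structure that is also $T_Z$-invariant near $A$. We need an $\SS^1$-invariant orthogonal splitting of the normal bundle of $Z$ into complex lines, extending the weight splitting near $A$.
\begin{itemize}
\item If $\dim Z=4$, there is nothing to do.
\item If $Z$ is a surface whose generic stabilizer has two different characters on the normal bundle, take the eigenbundles. This covers the fixed surfaces.
\item Otherwise the stabilizer acts by scalars. A splitting is then a section of a $\CC P^1$-bundle over the interval $(Z\setminus A)/\SS^1$, and the section given near $A$ extends.
\end{itemize}

Let $T_Z$ rotate these lines, and transport this action to a neighborhood of $Z$ by the exponential map. It commutes with $\SS^1$. Near $A$ it agrees with the given action, because that one is isometric.

Average $\omega$ over $T_Z$. The result is a closed form that agrees with $\omega$ at the points of $Z$ and on a neighborhood of $A$. Apply Moser's argument, with the primitive given by the radial homotopy. It yields an $\SS^1$-equivariant symplectomorphism between the two forms near $Z$, which is the identity on $Z$ and near $A$. Conjugating by it makes the $T_Z$-action symplectic for $\omega$. The action is Hamiltonian, because the neighborhood retracts onto its fixed point set $Z$.

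Far out in the ends, the special submanifolds are cylinders. There we choose the almost complex structure and the splitting invariant under the Liouville flow. This flow is then a homothety of the metric, and every step above commutes with it.\qed

\end{document}
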